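\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A short existence proof for $2\times2$ hyperbolic systems \\ of conservation laws with data of bounded $p$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of O.~Glass: a strictly hyperbolic $2\times2$ system of conservation laws
whose fields satisfy $r_i\cdot\nabla\lambda_i\geq0$ has global entropy solutions for initial data that are small
in the space $\mathcal W_p(\R)$ of functions of bounded $p$-variation.
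The proof is based on Glimm's scheme and needs neither interaction estimates nor an interaction functional.
It covers all $p\in[1,2)$, in place of the original range $[1,\frac32]$.
\end{abstract}

\tableofcontents

\section{Introduction}

Glimm's theorem \cite{Glimm} provides global solutions of one-dimensional systems of conservation laws
when the total variation of the data is small.
For systems of two equations, Glass \cite{Glass} replaced the total variation by the weaker $p$-variation,
with $p\leq\frac32$. The purpose of this paper is to prove his theorem by a simpler method.

The systems in question are
\begin{equation}\label{Eq:SCL}
u_t+f(u)_x=0,\qquad (t,x)\in\R_+\times\R,
\end{equation}
where $f:\Omega\to\R^2$ is smooth on an open set $\Omega\subset\R^2$.
We assume that $Df(u)$ has real eigenvalues $\lambda_1(u)<\lambda_2(u)$, and that the fields are {\it monotone}:
for suitably oriented eigenvector fields $r_1,r_2$,
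\begin{equation}\label{Eq:M}\tag{{\bf M}}
r_i\cdot\nabla\lambda_i\geq0\ \text{ in }\Omega,\qquad i=1,2.
\end{equation}
Both genuinely nonlinear and linearly degenerate fields are of this kind.

For a function $v$ on a subset of $\R$, and in particular for a sequence, set
\[
V_p(v):=\sup_{x_0<\dots<x_K}\Big(\sum_{k=1}^K|v(x_k)-v(x_{k-1})|^p\Big)^{1/p},
\]
and let $\mathcal W_p(\R)$ be the space of functions on $\R$ with $V_p(v)<\infty$.
Near a state $\overline u\in\Omega$ we fix Riemann coordinates $w=(w_1,w_2)$, so that $\partial u/\partial w_i$
is a positive multiple of $r_i$. As in \cite{Glass}, functions with values near $\overline u$ are measured by
\[
V_p(u)^p:=V_p(w_1(u))^p+V_p(w_2(u))^p,
\]
which is equivalent to using the Euclidean norm in the previous formula.

\begin{definition}
A {\it convex entropy pair} consists of $C^1$ functions $\eta,q:\Omega\to\R$ with $Dq=D\eta\,Df$ and $\eta$ convex.
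We call $u$ an {\it entropy solution} of \eqref{Eq:SCL} if $\eta(u)_t+q(u)_x\leq0$ in
$\mathcal D'((0,\infty)\times\R)$ for all such pairs.
\end{definition}

Linear entropies are allowed, so an entropy solution is a weak solution.

\begin{theorem}\label{Thm:Main}
Let \eqref{Eq:SCL} be strictly hyperbolic and satisfy \eqref{Eq:M}, and fix $\overline u\in\Omega$ and $p\in[1,2)$.
There is $\varepsilon_0>0$ such that, whenever
\[
\|u_0-\overline u\|_\infty+V_p(u_0)<\varepsilon_0,
\]
the system has an entropy solution $u\in L^\infty(\R_+;\mathcal W_p(\R))\cap C^{1/p}([0,\infty);L^p_{loc}(\R))$
with $u(0,\cdot)=u_0$ and, for all $s,t\geq0$,
\begin{gather}
\label{Eq:Space}
V_p(u(t,\cdot))\leq V_p(u_0)+\mathcal O(1)V_p(u_0)^3,\\
\label{Eq:Time}
\int_\R|u(t,x)-u(s,x)|^p\,dx\leq\mathcal O(1)V_p(u_0)^p\,|t-s|.
\end{gather}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{Glass}. Indeed \eqref{Eq:Space} gives
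$V_p(u(t,\cdot))^p\leq V_p(u_0)^p+\mathcal O(1)V_p(u_0)^{p+2}$,
and $V_p(u_0)^{p+2}$ is at most the error term $V_p(u_0)^{2p}$ stated there.
\end{remark}

\begin{remark}\label{Rem:Functional}
No result of \cite{Glass} is used below. In particular we neither need nor claim the $\ell^1$ bound on newly created
waves of \cite[Remark 2]{Glass}. That bound comes from the decay of a functional, one step of which appears to
require a correction; see Section~\ref{Sec:Remark}.
\end{remark}

\noindent
{\bf Previous works.}
When both fields are genuinely nonlinear, small $L^\infty$ data suffice for existence, by Glimm and Lax \cite{GlimmLax}
and Bianchini, Colombo and Monti \cite{BCM}.
For scalar laws, Bourdarias, Gisclon and Junca \cite{BGJ} showed that the $p$-variation does not increase.
Haspot and Junca \cite{HJ} obtained existence for $p\leq3$ when one field is genuinely nonlinear and the other is
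linearly degenerate, and triangular systems are treated in \cite{BCGJ}.
In those two works one Riemann coordinate has non-increasing $p$-variation.
To our knowledge, the only earlier treatment of general systems satisfying \eqref{Eq:M} is \cite{Glass}.
It combines front tracking with three kinds of waves, refined interaction estimates, the Love--Young inequality,
and a nonlocal Glimm functional that depends on future interactions. We use none of these tools.

\medskip\noindent
{\bf Ideas of proof.}
The coordinate $w_i$ is transported by the $i$-th field, except that it has a jump of cubic order across
each shock of the other family. We group the shocks into lines $P$, and call $g_P$ this cubic jump, viewed as a
function of time along $P$. Transport preserves order. Hence $w_i$ is a sum of monotone reparametrizations of its
initial value and of the functions $g_P$, or rather an average of such sums, because the scheme may split rarefactions.
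So everything is controlled by
\[
M=V_p(u_0)+\sum_PV_p(g_P).
\]
We show that the states along a line have $p$-variation $\mathcal O(M)$, and that the $K$-th largest line has
amplitude $a_K=\mathcal O(MK^{-1/p})$. Since $g_P$ is cubic, it follows that
\[
\sum_PV_p(g_P)\leq\mathcal O(1)M\sum_Ka_K^2\leq\mathcal O(1)M^3\qquad\text{for }p<2,
\]
and the estimate closes.

Several ingredients have earlier sources.
Following a Riemann coordinate across the shocks of the other family goes back to \cite{GlimmLax}, and is used
with $p$-variation in \cite{HJ}. Lines of shocks in Glimm's scheme appear in \cite{GlimmLax,DiPerna}.
Our particles are a linear variant of Liu's wave tracing \cite{Liu} (see also \cite{BM}), and they move by the
random walk associated with an upwind scheme, as in \cite{DL}.
The choice of the line that survives a merger is the elder rule of persistent homology \cite{EH}.
The consistency proof adapts \cite{Glimm,Lax71}, and the time estimate adapts an argument of Kruzhkov \cite{Kruzhkov}.

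\medskip\noindent
{\bf Structure of the paper.}
Section~\ref{Sec:Prelim} recalls what we need about $V_p$ and the Riemann problem.
Section~\ref{Sec:Ingredients} introduces the scheme, the shock lines and the particles.
Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof}, and Remark~\ref{Rem:Functional} is explained in
Section~\ref{Sec:Remark}. The Appendix solves the Riemann problem under \eqref{Eq:M}.

\medskip\noindent
{\bf General notation.}
The constants in $\mathcal O(\cdot)$ and $\lesssim$ depend only on $f$, $\overline u$, the coordinates $w$ and $p$.
We write $V:=V_p(u_0)$.

\section{Preliminary material}\label{Sec:Prelim}

\subsection{Functions of bounded $p$-variation}

The following facts are immediate from the definition and Minkowski's inequality.
On real-valued functions, $V_p$ is a seminorm, and it is lower semicontinuous under pointwise convergence.
It is subadditive when an interval $[a,c]$ is split into $[a,b]$ and $[b,c]$. Moreover
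\begin{equation}\label{Eq:Reparam}
V_p(v\circ\tau)\leq V_p(v)\quad\text{if $\tau$ is monotone.}
\end{equation}
For $K$ intervals $[x_k,y_k]$ with disjoint interiors, H\"older's inequality gives
\begin{equation}\label{Eq:Holder}
\sum_{k=1}^K|v(y_k)-v(x_k)|\leq K^{1-1/p}\,V_p(v).
\end{equation}
For $y>0$ we have
\begin{equation}\label{Eq:Transl}
\int_\R|v(x+y)-v(x)|^p\,dx=\int_0^y\sum_{k\in\Z}|v(x+(k+1)y)-v(x+ky)|^p\,dx\leq y\,V_p(v)^p.
\end{equation}
We also use two classical results \cite{MO}. A function in $\mathcal W_p(\R)$ has one-sided limits everywhere,
and hence at most countably many discontinuities. A sequence that is bounded in $\|\cdot\|_\infty+V_p$ has a
pointwise convergent subsequence (Helly's principle).

\subsection{The Riemann problem for monotone fields}

If $\tilde u$ is an entropy solution for the flux $\kappa(f(u)+cu)$, with $\kappa>0$, then $\tilde u(t/\kappa,x+ct)$
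is one for $f$. This change preserves \eqref{Eq:M} and \eqref{Eq:Space}, and also \eqref{Eq:Time} thanks to
\eqref{Eq:Transl}. We may therefore assume that
\[
\lambda_1(\overline u)=\tfrac14,\qquad\lambda_2(\overline u)=\tfrac34.
\]
Fix a closed ball $\mathcal B$, centered at $\overline u$, in the domain of the coordinates $w$.

\begin{proposition}\label{Pro:Riemann}
There is a ball $\mathcal U\subset\mathcal B$, centered at $\overline u$, such that the Riemann problem with states
$u_l,u_r\in\mathcal U$ has an entropy solution $\mathcal R(x/t;u_l,u_r)$ with values in $\mathcal B$.
It is a Borel function of its arguments, of the form
\begin{equation}\label{Eq:Riemann}
w(\mathcal R(\theta;u_l,u_r))=w(u_l)+\alpha_1(\theta)\,(\sigma_1,\epsilon_1)+\alpha_2(\theta)\,(\epsilon_2,\sigma_2),
\end{equation}
where $\sigma_i$, $\epsilon_i$ and $\alpha_i$ depend on $(u_l,u_r)$ and have the following properties.
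\begin{enumerate}
\item The strength $\sigma_i$ is a Lipschitz function of $(u_l,u_r)$ that vanishes for $u_l=u_r$, and
\begin{equation}\label{Eq:Cubic}
\epsilon_i=\min(\sigma_i,0)^3\,\mathcal D_i(u_l,u_r),\quad\text{with $\mathcal D_i$ bounded and Lipschitz.}
\end{equation}
\item The function $\alpha_i:\R\to[0,1]$ is non-decreasing. It passes from $0$ to $1$ within a compact subinterval of
$(0,\frac12)$ if $i=1$, and of $(\frac12,1)$ if $i=2$. If $\sigma_i<0$, it takes only the values $0$ and $1$.
\end{enumerate}
\end{proposition}

The proof is given in the Appendix. We call the $i$-wave a {\it shock} whenever $\sigma_i<0$, even if it is a
contact discontinuity.

\section{Main ingredients}\label{Sec:Ingredients}

\subsection{Glimm's scheme}

Fix $h>0$ with $1/h\in\N$, and an arbitrary sequence $(\theta_n)_{n\geq0}$ in $[0,1]$.
Put $U^0_j=u_0(jh)$ for $|j|\leq h^{-2}$, and extend this sequence to $\Z$ by its two end values.
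Then $V_p(w_i(U^0))\leq V_p(w_i(u_0))$. As long as the states remain in $\mathcal U$, set
\[
U^{n+1}_j=\mathcal R(\theta_n;U^n_{j-1},U^n_j).
\]
For each $n$, the sequence $U^n$ has finitely many jumps and equals $U_-:=u_0(-1/h)$ far to the left.

In the rest of this section we fix a {\it horizon} $N\geq0$, and assume that $U^n_j\in\mathcal U$ for all $n\leq N$
and all $j$. Thus $U^{N+1}$ is defined, with values in $\mathcal B$.

A {\it node} is a pair $e=(n,j)$, with {\it time} $n$ and {\it position} $j$.
For $n\leq N$ it carries the Riemann problem $(U^n_{j-1},U^n_j)$, and we write $\sigma_i(e)$, $\epsilon_i(e)$ and
$\alpha_i(e)$ for the quantities in \eqref{Eq:Riemann} at $\theta=\theta_n$.
The fraction $\alpha_i(e)$ of the $i$-wave stays at position $j$, and the rest advances to $j+1$.
Accordingly, for a function $z$ on nodes, we define
\[
(T_iz)(n+1,j):=(\alpha_iz)(n,j)+((1-\alpha_i)z)(n,j-1),\qquad (T_iz)(0,j):=0.
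\]
Let $d_i(n,j):=w_i(U^n_j)-w_i(U^n_{j-1})$. Comparing $U^{n+1}_j$ and $U^{n+1}_{j-1}$ with $U^n_{j-1}$ by means of
\eqref{Eq:Riemann}, we find the exact identities
\begin{equation}\label{Eq:Balance}
d_i=\sigma_i+\epsilon_{3-i}\ \text{ at times }0,\dots,N,\qquad
d_i=T_i\sigma_i+T_{3-i}\epsilon_{3-i}\ \text{ at times }1,\dots,N+1.
\end{equation}

An {\it $i$-path} is a sequence of positions $X(n)$, defined for consecutive times, which at each step either stays,
from a node where $\alpha_i>0$, or advances by one, from a node where $\alpha_i<1$.
If $\theta_n\leq\frac12$ all $2$-paths advance, and if $\theta_n\geq\frac12$ all $1$-paths stay. Hence:
\begin{equation}\label{Eq:Crossing}
\text{if $X$ is a $1$-path and $Y$ is a $2$-path, then $Y-X$ is non-decreasing.}
\end{equation}

\subsection{Shock lines}

An {\it $i$-shock} is a node $e=(n,j)$ with $n\leq N$ and $\sigma_i(e)<0$.
Since $\alpha_i(e)\in\{0,1\}$, it has a {\it successor} $(n+1,j+1-\alpha_i(e))$, which need not be a shock.
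The {\it parents} of an $i$-shock $e$ are the $i$-shocks with successor $e$; there are at most two.
Its {\it ancestors} are its parents, their parents, and so on.
Let $\mu(e)$ be the maximum of $|\sigma_i|$ over $e$ and its ancestors.

Link each $i$-shock that has a parent to the parent with the larger $\mu$, choosing the left one in case of a tie.
The links partition the $i$-shocks into finitely many chains, which we call {\it $i$-lines}.
The {\it amplitude} $a_P$ of an $i$-line $P$ is the maximum of $|\sigma_i|$ on $P$.

\begin{lemma}\label{Lem:Elder}
If $e$ is the earliest shock of its $i$-line with $|\sigma_i|\geq a$, then $|\sigma_i|<a$ at all ancestors of $e$.
\end{lemma}

\begin{proof}
By induction along a line, $\mu$ is the running maximum of $|\sigma_i|$ on that line.
So if $e$ has a parent, the linked one has $\mu<a$. By the choice of the link, so does any other.
\end{proof}

Let $P$ be an $i$-line, made of the shocks $(n,P(n))$ for $n_0\leq n\leq n_1$.
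We let $P(n_1+1)$ be the position of the successor of its last shock. Then $P$ is an $i$-path. Define
\[
g_P(n):=\begin{cases}\epsilon_i(n,P(n))&\text{if }n_0\leq n\leq n_1,\\ 0&\text{for all other }n\in\Z.\end{cases}
\]
The quantity that we shall estimate is
\begin{equation}\label{Eq:DefS}
S_N:=\sum_PV_p(g_P),
\end{equation}
where the sum runs over the lines of both families. We put $M:=V+S_N$.

\subsection{Trains of particles}

Fix $i\in\{1,2\}$. We represent the jumps of $w_i$ by charged particles.

\medskip\noindent
{\bf Routing.}
For the nodes $e$ of time at most $N$, let $\xi(e)\in\{0,1\}$ be independent random variables with mean $\alpha_i(e)$.
We write $\E$ for the expectation in $\xi$; the sequence $(\theta_n)$ and the states $U^n_j$ remain fixed.
A {\it free} particle at $(n,j)$ moves to $(n+1,j+1-\xi(n,j))$.
Its trajectory is almost surely an $i$-path.
Free particles at the same node move together, and steps have length $0$ or $1$.
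Hence an inequality $X\leq X'$ between two free trajectories persists in time.

\medskip\noindent
{\bf Trains.}
There are finitely many particles, grouped into {\it trains}.
\begin{itemize}
\item The {\it initial train} has, for each $|j|\leq h^{-2}$, a particle of charge $d_i(0,j)$.
It is released at the node $(0,j)$, which means that it is free from that node on.
\item Each $(3-i)$-line $P$, with shocks at times $n_0,\dots,n_1$, has a train that appears at time $n_0$.
For each $m=n_0,\dots,n_1+1$, it contains a particle of charge $g_P(m-1)-g_P(m)$.
This particle {\it rides} on $P$ at times $n<m$ and is released at $(m,P(m))$.
\end{itemize}
Number the particles of the initial train by increasing $j$.
Number those of the other trains by increasing $m$ if $i=1$, and by decreasing $m$ if $i=2$.
Then {\it at each time, the positions in a train are non-decreasing in this numbering}.
Indeed, two particles with release times $m<m'$ coincide until time $m$, are ordered by \eqref{Eq:Crossing} until
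time $m'$, and are both free afterwards.

For a train $\cC$, let $\Gamma_\cC(k)$ be the total charge of its first $k$ particles, $k\geq0$.
By telescoping, $V_p(\Gamma_\cC)$ equals $V_p(w_i(U^0))$ for the initial train, and $V_p(g_P)$ for the train of $P$. Thus
\begin{equation}\label{Eq:SumGamma}
\sum_\cC V_p(\Gamma_\cC)\leq V_p(w_i(u_0))+S_N\leq M.
\end{equation}
Let $\tau_\cC(n,j)$ be the number of particles of $\cC$ at positions $\leq j$ at time $n$, with $\tau_\cC=0$ before
the train appears. Let $\rho(e)$ be the total charge released at the node $e$.
Note that $\Gamma_\cC$ and $\rho$ do not depend on $\xi$.

\begin{lemma}\label{Lem:Rep}
We have
\begin{equation}\label{Eq:Source}
\sigma_i=T_i\sigma_i+\rho\quad\text{at times }0,\dots,N,
\end{equation}
and, for $n\leq N+1$ and $j\in\Z$,
\begin{equation}\label{Eq:Rep}
w_i(U^n_j)=w_i(U_-)+\sum_\cC\E\,\Gamma_\cC(\tau_\cC(n,j)).
\end{equation}
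\end{lemma}

\begin{proof}
Put $\epsilon=\epsilon_{3-i}$ up to time $N$, and $\epsilon=0$ at time $N+1$.
By \eqref{Eq:Cubic}, $\epsilon$ is supported on the $(3-i)$-shocks, each of which belongs to exactly one line.
Therefore $\rho=d_i-\epsilon$ at time $0$, and $\rho=T_{3-i}\epsilon-\epsilon$ at later times.
By \eqref{Eq:Balance}, the function $z:=d_i-\epsilon$ equals $\sigma_i$ up to time $N$ and satisfies
$z=T_iz+\rho$ up to time $N+1$. This gives \eqref{Eq:Source}.

The positions at time $n$ are independent of $\xi(n,\cdot)$. So the expected charge of the free particles at a node
satisfies the same recursion as $z$, and equals $z$.
The charges still riding on $P$ at time $n$ add up to $g_P(n)$, so the riding charge at a node is $\epsilon$.
The expected total charge at a node is thus $z+\epsilon=d_i$. Summing over the positions $\leq j$ gives \eqref{Eq:Rep}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

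\subsection{Structure of the proof}

Since $\tau_\cC(n,j)$ is non-decreasing in $j$, we deduce from \eqref{Eq:Rep}, \eqref{Eq:Reparam} and
\eqref{Eq:SumGamma} that
\begin{equation}\label{Eq:Horizontal}
V_p(w_i(U^n))\leq V_p(w_i(u_0))+S_N\qquad\text{for }n\leq N+1.
\end{equation}
So we have to bound $S_N$. The main estimate is the following.

\begin{proposition}\label{Pro:Cubic}
There is a constant $C_1=\mathcal O(1)$ such that, if $U^n_j\in\mathcal U$ for all $n\leq N$ and all $j$, then
\[
S_N\leq C_1(V+S_N)^3.
\]
\end{proposition}

It is proved in Subsections~\ref{Subsec:Along} and \ref{Subsec:Count}.
An induction on $N$ then gives $S_N\lesssim V^3$ in Subsection~\ref{Subsec:Induction}, and we let $h\to0$ in
Subsection~\ref{Subsec:End}.

\subsection{Variation along a shock line}\label{Subsec:Along}

\begin{lemma}\label{Lem:Along}
Every line $Q$ satisfies $V_p(g_Q)\lesssim a_Q^2M$.
\end{lemma}

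\begin{proof}
Let $n$ range over the times of the shocks of $Q$, and let $J=Q$ or $J=Q-1$. We claim that
\begin{equation}\label{Eq:Along}
V_p\big(n\mapsto w_i(U^n_{J(n)})\big)\leq5M,\qquad i=1,2.
\end{equation}
Fix $i$, a realization of $\xi$ and a train $\cC$. Say that a particle is on the left at time $n$ if its position is
at most $J(n)$, and on the right otherwise.

{\it Free particles can change side in one direction only, the same for all of them.}
If $Q$ is a $(3-i)$-line, this follows from \eqref{Eq:Crossing}.
If $Q$ is an $i$-line, then $\xi=\alpha_i$ on $Q$, so $Q$ is itself a free trajectory.
For a free particle $X$, the inequality $X\leq Q$ then persists, which settles the case $J=Q$.
So does $X\geq Q$, which settles the case $J=Q-1$.

{\it Riding particles change side during at most one step.}
They all follow the same line $P$. If $P$ and $Q$ belong to different families, then $P-Q$ is monotone by
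\eqref{Eq:Crossing}. Otherwise $P-Q$ changes by at most one at each step, and remains zero once it vanishes.

Remove that step, and the step at which the train appears. At most three time intervals are left, and on each of them
$n\mapsto\tau_\cC(n,J(n))$ is monotone. By \eqref{Eq:Reparam}, each of these intervals and each removed step contributes
at most $V_p(\Gamma_\cC)$ to the $p$-variation of $n\mapsto\Gamma_\cC(\tau_\cC(n,J(n)))$.
Now \eqref{Eq:Along} follows from \eqref{Eq:Rep} and \eqref{Eq:SumGamma}.

By \eqref{Eq:Cubic}, two shocks of $Q$ at times $n$ and $n'$ satisfy
\[
|g_Q(n)-g_Q(n')|\lesssim a_Q^2\Big(\big|U^n_{Q(n)-1}-U^{n'}_{Q(n')-1}\big|+\big|U^n_{Q(n)}-U^{n'}_{Q(n')}\big|\Big).
\]
The two jumps of $g_Q$ at the ends of the line are $\mathcal O(a_Q^3)$, and $a_Q\lesssim M$ by \eqref{Eq:Horizontal}.
Together with \eqref{Eq:Along}, this proves the lemma.
\end{proof}

\subsection{Counting the large shock lines}\label{Subsec:Count}

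\begin{lemma}\label{Lem:Count}
Let $a_1\geq a_2\geq\cdots$ be the amplitudes of the $i$-lines. Then $a_K\leq4MK^{-1/p}$.
\end{lemma}

\begin{proof}
On each of the first $K$ lines, take the earliest shock with $|\sigma_i|\geq a_K$, and call $A$ the set of these
$K$ shocks. By Lemma~\ref{Lem:Elder}, none of them is an ancestor of another.
From each $e\in A$, follow the successors until the first node that is not an $i$-shock.
Let $F$ be the set of the nodes so reached whose time is at most $N$.
Then $|F|\leq K$, and $\sigma_i\geq0$ on $F$.

Call a free trajectory {\it good} if it meets $A\cup F$, possibly at its starting node, and meets it first at a node
of $A$. Let $G$ be the total charge of the particles whose trajectory, from their release on, is good.
We estimate $G$ in two ways.

\medskip\noindent
{\bf 1.} Let $\phi(e)$ be the probability that the free trajectory starting at $e$ is good.
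It vanishes at time $N+1$. For $e=(n,j)$ with $n\leq N$, put
\[
\phi^+(e):=\alpha_i(e)\,\phi(n+1,j)+(1-\alpha_i(e))\,\phi(n+1,j+1).
\]
Outside $A\cup F$ we have $\phi=\phi^+$, and on $F$ we have $\phi=0\leq\phi^+$.
On $A$ we have $\phi=1$ and $\phi^+=0$, because a trajectory leaving $e\in A$ follows the successors of $e$,
and so reaches $F$ or time $N+1$ without meeting $A$ again.
Summing over the nodes of time at most $N$ and using \eqref{Eq:Source}, we get
\[
\E\,G=\sum_e\phi\,\rho=\sum_e\phi\,(\sigma_i-T_i\sigma_i)=\sum_e(\phi-\phi^+)\,\sigma_i
\leq\sum_{e\in A}\sigma_i(e)\leq-Ka_K.
\]

\noindent
{\bf 2.} Fix $\xi$ and a train $\cC$. The particles of $\cC$ that are free at time $n$ form an interval of the numbering,
and so do those located at $(n,j)$. Hence those that visit a given node while free form an interval.
The nodes of $A\cup F$ give at most $2K$ such intervals, whose endpoints cut their union into at most $4K$ blocks of
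consecutive particles. All particles of a block visit the same nodes of $A\cup F$ while free.
So the good particles of $\cC$ form a union of blocks. The charge of a block is an increment of $\Gamma_\cC$.
By \eqref{Eq:Holder} and \eqref{Eq:SumGamma},
\[
|G|\leq(4K)^{1-1/p}\sum_\cC V_p(\Gamma_\cC)\leq(4K)^{1-1/p}M.
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:Cubic}]
By Lemmas~\ref{Lem:Along} and \ref{Lem:Count}, and since $p<2$,
\[
S_N\lesssim M\sum_Pa_P^2\lesssim M^3\sum_{K\geq1}K^{-2/p}\lesssim M^3.\qedhere
\]
\end{proof}

\subsection{Induction on the horizon}\label{Subsec:Induction}

\begin{proposition}\label{Pro:Global}
If $\varepsilon_0$ is small enough, then for every $h$ and every $(\theta_n)$ the scheme is defined for all $n$, and
\begin{equation}\label{Eq:Uniform}
V_p(w_i(U^n))\leq V_p(w_i(u_0))+8C_1V^3,\qquad i=1,2.
\end{equation}
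\end{proposition}

\begin{proof}
By \eqref{Eq:Horizontal}, it suffices to show for every $N$ that the states up to time $N$ lie in $\mathcal U$ and that
$S_N\leq8C_1V^3$. Assume this for $N-1$, with the convention $S_{-1}=0$.

We have $V_p(w_i(U^N))\leq V+S_{N-1}\leq2V$, by \eqref{Eq:Horizontal} with horizon $N-1$, or directly if $N=0$.
Since $U^N$ takes the value $U_-$, all its values lie in $\mathcal U$ when $\varepsilon_0$ is small.

The links depend only on the past. So raising the horizon from $N-1$ to $N$ only prolongs some lines by one shock
and creates some lines made of one shock. By \eqref{Eq:Cubic},
\[
S_N\leq S_{N-1}+2\sum_{i,j}|\epsilon_i(N,j)|\leq S_{N-1}+\mathcal O(1)\sum_j|U^N_j-U^N_{j-1}|^3
\leq8C_1V^3+\mathcal O(1)V^3\leq V.
\]
Proposition~\ref{Pro:Cubic} now gives $S_N\leq C_1(2V)^3$.
The smallness required of $\varepsilon_0$ does not depend on $N$, $h$ or $(\theta_n)$.
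\end{proof}

\subsection{End of the proof}\label{Subsec:End}

Write $\mathcal R_{n,j}=\mathcal R(\cdot\,;U^n_{j-1},U^n_j)$. For $jh\leq x<(j+1)h$, set
\[
u^h(nh,x)=U^n_j,\qquad u^h(t,x)=\mathcal R_{n,j}\Big(\frac{x-jh}{t-nh}\Big)\quad\text{if }nh<t<(n+1)h.
\]
All wave speeds lie in $(0,1)$, so $u^h$ is an exact entropy solution in each strip $nh<t<(n+1)h$.
By \eqref{Eq:Riemann},
\begin{equation}\label{Eq:Osc}
|\mathcal R_{n,j}(\theta)-U^n_j|\lesssim|U^n_j-U^n_{j-1}|\quad\text{for all }\theta.
\end{equation}

\subsubsection{Choice of the sampling sequence}

Let $\pi=(\eta,q,\varphi)$ consist of a convex entropy pair and a function $0\leq\varphi\in C^\infty_c(\R^2)$. Put
\[
\mathcal E_\pi(u^h):=\sup_{0\leq s\leq t}\bigg\{\Big[\int_\R\eta(u^h)\varphi\,dx\Big]_s^t
-\int_s^t\!\!\int_\R\big(\eta(u^h)\varphi_t+q(u^h)\varphi_x\big)\bigg\}\geq0.
\]
Adding the entropy inequalities of the strips gives $\mathcal E_\pi(u^h)\leq2\max_k|\sum_{n<k}I_n|$, where
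\[
I_n=h\sum_j\int_0^1\varphi\big((n+1)h,(j+y)h\big)\,
\big[\eta(\mathcal R_{n,j}(\theta_n))-\eta(\mathcal R_{n,j}(y))\big]\,dy.
\]
Let $I'_n$ be the same expression with $(j+y)h$ replaced by $jh$.
With constants $C_\pi$ depending on $\pi$, at most $C_\pi/h$ values of $n$, and of $j$, contribute.
So \eqref{Eq:Osc}, \eqref{Eq:Holder} and \eqref{Eq:Uniform} give
\[
|I'_n|\leq C_\pi h^{1/p},\qquad|I_n-I'_n|\leq C_\pi h^{1+1/p}.
\]
Now let the $\theta_n$ be independent and uniformly distributed in $[0,1]$.
Since $U^n$ depends only on $\theta_0,\dots,\theta_{n-1}$, the $I'_n$ are martingale differences.
Doob's inequality gives $\E_\theta\max_k|\sum_{n<k}I'_n|^2\leq4\sum_n\E_\theta|I'_n|^2$, whence
\[
\E_\theta\max_k\Big|\sum_{n<k}I_n\Big|\leq C_\pi h^{1/p-1/2}\longrightarrow0\quad\text{as }h\to0.
\]

For each $L\in\N$, the triples $\pi$ with $\operatorname{supp}\varphi\subset[-L,L]^2$ form a separable subset of
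$C^0(\mathcal B)^2\times C^1([-L,L]^2)$. On this subset $\mathcal E_\pi(u^h)$ is continuous in $\pi$, uniformly in $h$
and $(\theta_n)$. Enumerate the union of countable dense subsets, one for each $L$.
For each $k$, choose $h_k\leq1/k$ and a sampling sequence such that $\mathcal E_\pi(u^{h_k})\leq1/k$ for the first $k$
triples. The resulting functions $u^k:=u^{h_k}$ satisfy
\begin{equation}\label{Eq:Consistency}
\mathcal E_\pi(u^k)\longrightarrow0\quad\text{for every }\pi.
\end{equation}

\subsubsection{Passage to the limit}

By \eqref{Eq:Osc} and \eqref{Eq:Uniform}, the function $u^k(t,\cdot)$ is within $\mathcal O(h_k^{1/p})$ in $L^p(\R)$ of
the step function $u^k(h_k\lfloor t/h_k\rfloor,\cdot)$.
By Helly's principle, $(u^k(t,\cdot))_k$ is therefore relatively compact in $L^1_{loc}(\R)$ for each $t$.
Each limit point has a right-continuous representative that satisfies the bounds \eqref{Eq:Uniform}.

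Extract a subsequence that converges at all rational times.
For $0\leq\psi\in C_c^\infty(\R)$, applying \eqref{Eq:Consistency} to linear entropies gives
\[
\limsup_{k\to\infty}\Big|\int_\R\big(u^k(t,x)-u^k(s,x)\big)\psi(x)\,dx\Big|\leq C_\psi|t-s|.
\]
Hence $\int u^k(t,\cdot)\psi$ converges for every $t$, and the limit point is unique for every $t$.
Call it $u(t,\cdot)$. Then $u^k(t,\cdot)\to u(t,\cdot)$ in $L^1_{loc}(\R)$ for all $t\geq0$, and \eqref{Eq:Space} holds.
By dominated convergence and \eqref{Eq:Consistency}, we have $\mathcal E_\pi(u)=0$ for all $\pi$.
So $u$ is an entropy solution. Finally $u^k(0,x)\to u_0(x)$ at every continuity point of $u_0$,
so we may take $u(0,\cdot)=u_0$.

\subsubsection{Time estimates and conclusion}

Let $\delta=t-s>0$, and write $A_\delta v(x)=\frac1\delta\int_x^{x+\delta}v$.
The equality $\mathcal E_\pi(u)=0$ for linear entropies says that
$u(t,\cdot)-u(s,\cdot)=-\partial_x\int_s^tf(u(t',\cdot))\,dt'$ in $\mathcal D'(\R)$. Thus, for almost every $x$,
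\[
A_\delta\big(u(t,\cdot)-u(s,\cdot)\big)(x)=-\frac1\delta\int_s^t\big[f(u(t',x+\delta))-f(u(t',x))\big]\,dt'.
\]
By \eqref{Eq:Transl}, \eqref{Eq:Space} and Minkowski's inequality, the right-hand side has $L^p(\R)$ norm
$\mathcal O(\delta^{1/p}V)$. For the same reasons, so does $v-A_\delta v$ for $v=u(s,\cdot)$ and for $v=u(t,\cdot)$.
Adding these three bounds gives \eqref{Eq:Time}, and in particular $u\in C^{1/p}([0,\infty);L^p_{loc}(\R))$.
Theorem~\ref{Thm:Main} is proved. \hfill\qedsymbol

\section{Justification of Remark~\ref{Rem:Functional}}\label{Sec:Remark}

This section is not needed for Theorem~\ref{Thm:Main}. It refers to the May 2024 version of \cite{Glass} and uses its
notation. Let $p>1$, and take two uncoupled Burgers equations with separated speeds.
Consider three $1$-fronts of strengths $(-\sigma,\beta,-\beta)$, with $0<\beta<\sigma$, and let the first two merge.
The strengths become $(\beta-\sigma,-\beta)$, and the potential $\mathcal Q_1$ of \cite[Section 3.4]{Glass} changes
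\[
\text{from}\quad2\sigma^p\beta^p+\beta^{2p}\quad\text{to}\quad(\sigma^p-\beta^p)\big(\sigma^p-(\sigma-\beta)^p\big).
\]
As $\beta\to0$, the increase is equivalent to $p\,\sigma^{2p-1}\beta$.
The bound stated in \cite[Section 4.3.3]{Glass} is $\mathcal O(1)\sigma^{2p+1}\beta$, which is smaller for small $\sigma$.
The difficulty thus arises when a large shock absorbs small oscillations.
In our proof, the waves reflected by such a shock are the increments of a single function $g_P$, and they are
measured together in $p$-variation.

\section{Appendix: proof of Proposition~\ref{Pro:Riemann}}

In Riemann coordinates, \eqref{Eq:M} reads $\partial\lambda_i/\partial w_i\geq0$.
We construct the $i$-wave of small strength $\sigma$ with left state $u_l$ near $\overline u$.

\medskip\noindent
{\bf Rarefactions ($\sigma\geq0$).}
For $s\in[0,1]$, let $R(s)$ be obtained from $u_l$ by adding $s\sigma$ to $w_i$.
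By \eqref{Eq:M}, $\lambda(s):=\lambda_i(R(s))$ is non-decreasing.
Let $\alpha_i(\theta)$ be the length of $\{s\in[0,1]:\lambda(s)\leq\theta\}$, and put $v(t,x)=R(\alpha_i(x/t))$.
For every $C^1$ function $\Phi$,
\[
\Phi(v(t,x))=\Phi(u_l)+\int_0^1(\Phi\circ R)'(s)\,\mathbf 1_{\{x\geq\lambda(s)t\}}\,ds.
\]
An entropy pair satisfies $(q\circ R)'=\lambda\,(\eta\circ R)'$, and
$(\partial_t+\lambda\partial_x)\mathbf 1_{\{x\geq\lambda t\}}=0$. Hence $\eta(v)_t+q(v)_x=0$.

\medskip\noindent
{\bf Shocks ($\sigma<0$).}
We use Lax's description of the Hugoniot locus, which requires only strict hyperbolicity
(\cite{Lax57}, \cite[Section 8.2]{Dafermos}). There are functions $H(s)$ and $c(s)$, smooth in $(s,u_l)$, such that
\[
f(H)-f(u_l)=c\,(H-u_l),\qquad H(0)=u_l,\qquad c(0)=\lambda_i(u_l),
\]
and $H$ has second-order contact at $u_l$ with the integral curve of $r_i$. Parametrizing by $w_i$, we get
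\[
w_i(H(s))=w_i(u_l)+s,\qquad w_{3-i}(H(s))=w_{3-i}(u_l)+s^3b_i(s,u_l),\qquad b_i\text{ smooth.}
\]
We claim that $c'(s)\geq0$ for small $s<0$. Differentiating the Rankine--Hugoniot relation gives
\begin{equation}\label{Eq:RH}
(Df(H)-c)H'=c'\,(H-u_l).
\end{equation}
Put $\Delta:=\lambda_i(H)-c$, and apply to \eqref{Eq:RH} the left eigenvectors $\nabla w_i(H)$ and $\nabla w_{3-i}(H)$.
This yields $\Delta=s\,c'\,(1+\mathcal O(s))$ and $(w_{3-i}\circ H)'=\mathcal O(s)\,c'$. Therefore
\[
\Delta'=\frac{\partial\lambda_i}{\partial w_i}(H)-(1+\mathcal O(s))\,c'\geq-(1+\mathcal O(s))\,c'.
\]
At any small $s<0$ where $\Delta>0$, we thus have $c'<0$ and $\Delta'>0$.
If such a point existed, $\Delta$ would increase from there up to $s=0$, contradicting $\Delta(0)=0$.
So $\Delta\leq0$ for $s<0$, which proves the claim.

For a convex entropy pair, let $E(s)=q(H)-q(u_l)-c\,(\eta(H)-\eta(u_l))$.
From \eqref{Eq:RH} we obtain Lax's identity \cite{Lax71}
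\[
E'=c'\,\big[\eta(u_l)-\eta(H)-D\eta(H)(u_l-H)\big].
\]
The bracket is non-negative by convexity, so $E(\sigma)\leq E(0)=0$.
Hence the jump from $u_l$ to $H(\sigma)$ with speed $c(\sigma)$ is an entropy solution.
We put $\alpha_i(\theta)=\mathbf 1_{\{\theta\geq c(\sigma)\}}$.

\medskip\noindent
{\bf Conclusion.}
In both cases the $i$-wave changes $w_i$ by $\sigma$, and $w_{3-i}$ by $\min(\sigma,0)^3b_i(\sigma,u_l)$,
which is a $C^2$ function. Consider a $1$-wave followed by a $2$-wave.
The total jump of $w$ is a $C^2$ function of $(\sigma_1,\sigma_2,u_l)$, whose differential in $(\sigma_1,\sigma_2)$
at $(0,0)$ is the identity. By the implicit function theorem, the strengths and the middle state are $C^2$ functions
of $(u_l,u_r)$ near $(\overline u,\overline u)$. This gives \eqref{Eq:Riemann} and \eqref{Eq:Cubic}.
If $\mathcal U$ is small, all states lie in $\mathcal B$, and the speeds of the two waves are close to $\frac14$ and
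$\frac34$ respectively. The two waves can then be juxtaposed, and the second property holds.
Borel measurability follows from the formulas for $\alpha_i$. \hfill\qedsymbol

\end{document}
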